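\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of global existence for a self-gravitating radiative and reactive gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qin and Yao showed that the free boundary problem for a one-dimensional viscous, radiative and reactive gas has a global classical solution when the heat conductivity grows like $\theta^q$, $q\geq0$, and the Arrhenius exponent satisfies $0\leq\beta<q+9$. We give a short proof for the whole range. The velocity gradient is truncated at the level of the largest pressure, and the maximum principle then bounds the temperature. The argument needs no parabolic $L^p$ theory and no upper growth condition on the conductivity or its derivatives.
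\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We consider a layer of viscous, heat-conducting gas which radiates, burns, and moves under its own gravity. Its density $\rho$, velocity $u$, temperature $\theta$ and reactant fraction $z$ obey
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_y=0,\\
&\rho(u_t+uu_y)=(\mu u_y-p)_y-\rho\Phi_y,\qquad \Phi_{yy}=G\rho,\\
&\rho(e_t+ue_y)=(\kappa\theta_y)_y+(\mu u_y-p)u_y+\lambda\rho\phi z^m,\\
&\rho(z_t+uz_y)=(d\rho z_y)_y-\rho\phi z^m
\end{aligned}
\right.
\end{equation}
on an interval whose ends move with the fluid. At both ends $\mu u_y-p=-p_e$ and $\theta_y=z_y=\Phi=0$, where the constant $p_e$ is the external pressure. The pressure, the internal energy and the reaction rate are
\begin{equation}\label{state}
p=R\rho\theta+\frac a3\theta^4,\qquad
e=C_v\theta+\frac{a\theta^4}{\rho},\qquad
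\phi=K\rho^{m-1}\theta^\beta\exp\Big(-\frac A\theta\Big).
\end{equation}
Here $\mu,G,\lambda,d,R,a,C_v,K,A$ are positive constants, $m\geq1$ and $\beta\geq0$. The conductivity $\kappa=\kappa(\rho,\theta)$ is usually taken to be of the order of $1+\theta^q$.

For a gas between fixed walls, global solutions were obtained by Ducomet \cite{Ducomet}, by Ducomet and Zlotnik \cite{DZ} and, for all $q\geq0$, by Zhang and Zhang \cite{ZZ}. Umehara and Tani solved the free boundary problem for $4\leq q\leq16$, $\beta\leq13/2$ in \cite{UT1}, and for $q\geq3$, $\beta<q+9$ in \cite{UT2}. See \cite{QHW,JZ} for values of $q$ down to $2$. Qin and Yao \cite{QY} reached $q\geq0$, $\beta<q+9$, and theirs is the only proof we know of that covers this range for the free boundary problem.

The main difficulty is the upper bound for $\theta$. In \cite{QY}, parabolic $L^p$ theory first gives high moments of $\theta$ and $u_x$. Then, in the manner of Kawohl \cite{Kawohl}, the quantities
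\[
X=\iint(1+\theta^q)\theta_t^2,\qquad
Y=\sup_t\int(1+\theta^{2q})\theta_x^2,\qquad
Z=\sup_t\int u_{xx}^2
\]
are estimated in terms of one another, and the bound for $\theta$ comes at the end. For the Cauchy problem with $q>12/7$, Liao \cite{Liao} removed $Z$ by estimating $v_x$ (with $v=1/\rho$) and $u_x$ by powers of $\max\theta$, but kept $X$ and $Y$. A free boundary adds an obstacle. The velocity gradient does not vanish there, and if one uses the stress instead, then $\theta_t$ enters the estimate; see \cite{WZ} for a recent instance.

Our proof bounds $\theta$ without $X$, $Y$, $Z$ or high moments. Let $M=\max\{1,\max\theta\}$. The boundary condition says that the velocity gradient is $O(M^4)$ at the ends. Its excess $w$ over a level $C_0M^4$ therefore vanishes there, and one energy estimate, in which $\theta_t$ does not appear, gives
\[
\int_0^T\max_x w^2\,dt\leq CM^{(7+\varepsilon)/2}.
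\]
We also have $\int_0^T\max_x\theta^r\,dt\leq C$ for $r=q+5-\varepsilon$. Reading the temperature equation at the hottest point, with weight $\theta^r$, we find
\[
M^{r+4}\leq C\big(M^8+M^\beta+M^{r+(7+\varepsilon)/2}\big).
\]
For small $\varepsilon$ this bounds $M$ whenever $q\geq0$ and $\beta<q+9$. One more energy estimate and the linear Schauder theory finish the proof.

Most ingredients are known. The formula for $\log v$ goes back to Kazhikhov and Shelukhin \cite{KS}, and the use of $\mu v_x/v-u$ to Kanel' \cite{Kanel}. The bounds in Lemmas \ref{L1}--\ref{L3} are in \cite{QY}, which builds on \cite{UT1} and takes the multiplier $\theta^{-\varepsilon}$ from \cite{Kawohl,Jiang}; we reprove them in an order that makes the entropy inequality unnecessary. Bounding $\theta$ through $\int\max_x u_x^2\,dt$ is a known device, used for example in \cite{TYZZ,LZ}. Counting powers of $M$ is as in \cite{Liao}, testing with a truncation is Stampacchia's method \cite{Stampacchia}, and the multiplier in Lemma \ref{L7} is a variant of Kawohl's. What we believe to be new is the truncation at the level $M^4$ combined with the weighted maximum principle (Lemmas \ref{L5} and \ref{L6}).

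Section 2 states the theorem in Lagrangian coordinates, together with the two facts that we quote from the linear theory. Section 3 contains the a priori estimates. Local existence and uniqueness are proved in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Result}

Normalize the total mass to $1$, let $x\in[0,1]$ be the mass coordinate, and subtract from $u$ its mean value. With the notation
\[
v=\frac1\rho,\qquad \sigma=\frac{\mu u_x}{v}-p,\qquad g(x)=p_e+\frac G2x(1-x),
\]
so that $g'=-G(x-\frac12)$, the system \eqref{euler} reads
\begin{subequations}\label{sys}
\begin{align}
v_t&=u_x,\label{eqv}\\
u_t&=(\sigma+g)_x,\label{equ}\\
e_t&=\Big(\frac{\kappa\theta_x}{v}\Big)_x+\sigma u_x+\lambda\phi z^m,\label{eqe}\\
z_t&=\Big(\frac{dz_x}{v^2}\Big)_x-\phi z^m,\label{eqz}
\end{align}
\end{subequations}
with the boundary and initial conditions
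\begin{gather}
\sigma+g=\theta_x=z_x=0\quad\text{at }x=0,1,\label{bc}\\
(v,u,\theta,z)|_{t=0}=(v_0,u_0,\theta_0,z_0).\label{ic}
\end{gather}
We write $Q_T=[0,1]\times[0,T]$.

\begin{theorem}\label{thm}
Let $q\geq0$, $0\leq\beta<q+9$, $p_e>0$ and $0<\alpha<1$. Assume \eqref{state}, and let $\kappa\in C^{1+\alpha}_{\rm loc}((0,\infty)^2)$ satisfy
\begin{equation}\label{kappa}
\kappa\geq\kappa_1(1+\theta^q)
\end{equation}
for some $\kappa_1>0$. Let
\[
(v_0,u_0,\theta_0,z_0)\in C^{1+\alpha}([0,1])\times\big(C^{2+\alpha}([0,1])\big)^3
\]
be compatible with \eqref{bc}, with $v_0>0$, $\theta_0>0$ and $0\leq z_0\leq1$. Then for every $T>0$ the problem \eqref{sys}--\eqref{ic} has exactly one solution such that
\[
v,v_x,v_t\in C^{\alpha,\alpha/2}(Q_T),\qquad u,\theta,z\in C^{2+\alpha,1+\alpha/2}(Q_T),
\]
and $v>0$, $\theta>0$, $0\leq z\leq1$ on $Q_T$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{QY}, without the upper bounds on $\kappa$, $|\kappa_\rho|$ and $|\kappa_\theta|$ assumed there. We have written out two hypotheses which are tacit in \cite{QY} and without which the stated regularity fails already at $t=0$. One is the compatibility of the data. The other is the local smoothness of $\kappa$: for a solution in the stated class, \eqref{eqe} forces $(\kappa/v)_x\theta_x$ to be of class $C^\alpha$ in $x$.
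\end{remark}

Let $|f|_0=\max_{Q_T}|f|$, and let $[f]_{x,\gamma}$ and $[f]_{t,\gamma}$ be the H\"older seminorms in $x$ and in $t$. For $0<\gamma<1$ the usual parabolic norms are
\begin{gather*}
|f|_\gamma=|f|_0+[f]_{x,\gamma}+[f]_{t,\gamma/2},\qquad
|f|_{1+\gamma}=|f|_0+|f_x|_\gamma+[f]_{t,(1+\gamma)/2},\\
|f|_{2+\gamma}=|f|_0+|f_x|_{1+\gamma}+|f_t|_\gamma .
\end{gather*}
We quote two textbook facts. Neither enters the bound for the temperature.

\medskip
\noindent\textit{Schauder theory} \cite[Ch.~IV, Theorem 5.3]{LSU}. Let $\mathcal A\geq1/\Lambda$, $|\mathcal A|_\gamma\leq\Lambda$ and $T\leq\Lambda$. Suppose that $f_0'(j)=\psi_j(0)$ for $j=0,1$ and that the right side of \eqref{schauder} is finite. Then the problem
\[
f_t=\mathcal Af_{xx}+\mathcal B,\qquad f_x(j,t)=\psi_j(t),\qquad f(x,0)=f_0(x)
\]
has a unique solution in $C^{2+\gamma,1+\gamma/2}(Q_T)$, and
\begin{equation}\label{schauder}
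|f|_{2+\gamma}\leq C(\gamma,\Lambda)\Big(|\mathcal B|_\gamma+\|f_0\|_{C^{2+\gamma}}+\sum_{j=0,1}\|\psi_j\|_{C^{(1+\gamma)/2}}\Big).
\end{equation}

\noindent\textit{Interpolation} (see \cite[\S8.8]{Krylov}). Uniformly for $T$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{interp}
|f_x|_0\leq C|f|_\gamma^{(1+\gamma)/2}|f|_{2+\gamma}^{(1-\gamma)/2},\qquad
|f|_{1+\gamma}\leq C|f|_\gamma^{1/2}|f|_{2+\gamma}^{1/2}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm}}

By Lemma \ref{local} there is a unique solution on a maximal interval $[0,T^*)$. Suppose that $T^*<\infty$, and let $T^*/2\leq T<T^*$. The constants $C$ below depend on the data, the constitutive laws and $T^*$, but not on $T$. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(0,1)$ and $L^\infty(0,1)$, and regard $p,e,\kappa,\phi$ as functions of $(v,\theta)$. Since $e_v+p=\theta p_\theta$, equation \eqref{eqe} is equivalent to
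\begin{equation}\label{temp}
e_\theta\theta_t=\Big(\frac{\kappa\theta_x}{v}\Big)_x+F,\qquad
F=\frac{\mu u_x^2}{v}-\theta p_\theta u_x+\lambda\phi z^m,
\end{equation}
where $e_\theta=C_v+4av\theta^3$ and $0\leq\theta p_\theta\leq4p$.

Fix $\varepsilon\in(0,1)$ with $\beta<q+9-\varepsilon$, and put
\[
r=q+5-\varepsilon,\qquad \Theta(t)=\max_{0\leq x\leq1}\theta(x,t),\qquad M=\max\{1,|\theta|_0\}.
\]
The hypotheses on $q$ and $\beta$ give
\begin{equation}\label{exponents}
r>4,\qquad r+4>\beta .
\end{equation}

We begin with the conservation of energy.

\begin{lemma}\label{L1}
We have $v\geq1/C$ and
\begin{equation}\label{energy}
\int_0^1(u^2+v+\theta+v\theta^4)\,dx\leq C .
\end{equation}
Consequently $\int_0^1vp\,dx\leq C$, $p\leq C(\theta+\theta^4)$ and $\phi\leq C\theta^\beta$.
\end{lemma}

\begin{proof}
By \eqref{eqv}, \eqref{equ} and \eqref{bc},
\begin{equation}\label{kinetic}
\frac d{dt}\int_0^1\Big(\frac{u^2}2+gv\Big)dx=-\int_0^1\sigma u_x\,dx .
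\end{equation}
By \eqref{eqe} and \eqref{eqz}, $\int_0^1(u^2/2+gv+e+\lambda z)\,dx$ is therefore constant. Since $g\geq p_e>0$, this gives \eqref{energy}. Next, $\sigma=\mu(\log v)_t-p$, so integration of \eqref{equ} in $x$ and $t$ yields
\begin{equation}\label{logv}
\mu\log\frac v{v_0}=\int_0^tp\,ds+\int_0^x(u-u_0)\,d\xi-tg .
\end{equation}
The first term on the right is nonnegative and the other two are bounded.
\end{proof}

\begin{lemma}\label{L2}
Let $\displaystyle D(t)=\int_0^1\frac{\kappa\theta_x^2}{v\theta^{1+\varepsilon}}\,dx$. Then $\displaystyle\int_0^T(D+\Theta^r)\,dt\leq C$.
\end{lemma}

\begin{proof}
We have $\min_x\theta\leq C$ by \eqref{energy}, so
\[
\Theta^{r/2}\leq C+\frac r2\int_0^1\theta^{r/2-1}|\theta_x|\,dx
\leq C+\frac r2\Big(\int_0^1v\theta^4dx\Big)^{1/2}\Big(\int_0^1\frac{\theta^{r-6}\theta_x^2}{v}\,dx\Big)^{1/2}.
\]
As $r-6=q-1-\varepsilon$, it follows from \eqref{kappa} and \eqref{energy} that
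\begin{equation}\label{ThetaD}
\Theta^r\leq C(1+D).
\end{equation}
The function
\[
H=\frac{C_v}{1-\varepsilon}\,\theta^{1-\varepsilon}+\frac{4a}{4-\varepsilon}\,v\theta^{4-\varepsilon}
\]
satisfies $H_\theta=\theta^{-\varepsilon}e_\theta$, $0\leq H_v\leq4\theta^{-\varepsilon}p$ and $0\leq\int_0^1H\,dx\leq C$. Multiplying \eqref{temp} by $\theta^{-\varepsilon}$ and using Lemma \ref{L1}, we get
\begin{align*}
\frac d{dt}\int_0^1H\,dx
&\geq\varepsilon D+\int_0^1\theta^{-\varepsilon}\Big(\frac{\mu u_x^2}v-4p|u_x|\Big)dx\\
&\geq\varepsilon D-\frac4\mu\,\|\theta^{-\varepsilon}p\|_\infty\int_0^1vp\,dx
\;\geq\;\varepsilon D-C(1+\Theta^4).
\end{align*}
By \eqref{ThetaD} and $r>4$, the last expression is at least $\varepsilon D/2-C$. Integrate in time and use \eqref{ThetaD} again.
\end{proof}

\begin{lemma}\label{L3}
We have $v\leq C$ and $\displaystyle\int_0^T\|u_x\|^2dt\leq C$.
\end{lemma}

\begin{proof}
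Lemma \ref{L2} gives $\int_0^T\|p\|_\infty dt\leq C$, so $v\leq C$ by \eqref{logv}. For the second bound, integrate \eqref{kinetic} in time, using
\[
\sigma u_x\geq\frac{\mu u_x^2}{2v}-\frac{vp^2}{2\mu},\qquad \int_0^1vp^2dx\leq C\|p\|_\infty .\qedhere
\]
\end{proof}

In the next two lemmas the bounds are allowed to grow with $M$.

\begin{lemma}\label{L4}
We have $\displaystyle\sup_{t\leq T}\|v_x\|^2+\int_0^T\|p_x\|^2dt\leq CM^{7+\varepsilon}$.
\end{lemma}

\begin{proof}
By \eqref{eqv} and \eqref{equ}, the function $\eta=\mu v_x/v-u$ satisfies
\begin{equation}\label{eta}
\eta_t=p_x-g',\qquad\text{where}\quad p_x=p_\theta\theta_x-\frac{R\theta}{v^2}v_x .
\end{equation}
Let $P(t)=1+\int_0^t\|p_x\|^2ds$. The first identity gives $\|v_x\|^2\leq CP$. Since $p_\theta\leq CM^3$ and $\|\theta_x\|^2\leq CM^{1+\varepsilon}D$, the second gives
\[
P'\leq CM^{7+\varepsilon}D+C\Theta^2P .
\]
Both $D$ and $\Theta^2$ have bounded integrals by Lemma \ref{L2}, and Gronwall's inequality applies.
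\end{proof}

We shall twice use the following rule, which avoids mixed derivatives. Let $f\in C^{2+\alpha,1+\alpha/2}(Q_T)$, let $\Psi(x,t,\xi)$ be $C^1$ with $\Psi_\xi$ locally Lipschitz, and suppose that $\zeta=\Psi_\xi(x,t,f_x)$ vanishes at $x=0,1$. Then
\begin{equation}\label{rule}
\frac d{dt}\int_0^1\Psi(x,t,f_x)\,dx=\int_0^1\big(\Psi_t(x,t,f_x)-\zeta_xf_t\big)\,dx .
\end{equation}
Indeed, over a time step $\tau$ the increment $\Delta f_x$ is $O(|\tau|^{(1+\alpha)/2})$. It therefore changes the integral by $\int\zeta\,\Delta f_x\,dx+O(|\tau|^{1+\alpha})=-\int\zeta_x\,\Delta f\,dx+o(\tau)$.

We come to the main step. Put $\ell=\mu u_x/v$. At $x=0,1$ we have $\ell=p-p_e$, and $p\leq CM^4$. So there is a constant $C_0$, independent of $T$, such that
\[
|\ell|\leq k:=C_0M^4\qquad\text{at }x=0,1\text{ and at }t=0 .
\]
Define
\[
w=(|\ell|-k)_+\operatorname{sgn}\ell .
\]
Then $w$ vanishes at $x=0,1$ and at $t=0$, and
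\begin{equation}\label{split}
|w|\leq C|u_x|,\qquad |u_x|\leq C(M^4+|w|).
\end{equation}

\begin{lemma}\label{L5}
We have
\[
\sup_{t\leq T}\|w\|^2\leq CM^{7+\varepsilon},\qquad \int_0^T\|w\|_\infty^2\,dt\leq CM^{(7+\varepsilon)/2}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{rule} with $f=u$ and $\Psi=\frac v2(|\mu\xi/v|-k)_+^2$, so that $\zeta=\mu w$. Since $u_t=\ell_x-p_x+g'$ and $w_x\ell_x=w_x^2$ almost everywhere,
\[
\frac12\frac d{dt}\int_0^1vw^2dx+\mu\|w_x\|^2
=\mu\int_0^1(p_x-g')w_x\,dx+\int_0^1u_x\Big(\frac{w^2}2-\ell w\Big)dx .
\]
Now $\ell w=k|w|+w^2$ and $\|w\|_\infty\leq\|w_x\|$. Hence the last integral is at most
\[
\int_0^1|u_x|\big(k|w|+w^2\big)dx\leq Ck\|u_x\|^2+\|u_x\|\,\|w\|\,\|w_x\| .
\]
Young's inequality leads to
\[
\frac d{dt}\int_0^1vw^2dx+\mu\|w_x\|^2\leq C\big(1+\|p_x\|^2\big)+C\|u_x\|^2\Big(M^4+\int_0^1vw^2dx\Big).
\]
By Gronwall's inequality and Lemmas \ref{L3} and \ref{L4},
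\[
\sup_{t\leq T}\|w\|^2+\int_0^T\|w_x\|^2dt\leq CM^{7+\varepsilon}.
\]
Finally $\|w\|_\infty^2\leq2\|w\|\,\|w_x\|\leq C\|u_x\|\,\|w_x\|$. The second assertion follows from the Cauchy--Schwarz inequality in $t$ and Lemma \ref{L3}.
\end{proof}

The exponent $(7+\varepsilon)/2$ is less than $4$, and this is all that the maximum principle requires.

\begin{lemma}\label{L6}
We have $1/C\leq\theta\leq C$ and
\begin{equation}\label{first}
\sup_{t\leq T}\big(\|v_x\|+\|u_x\|\big)+\int_0^T\|u_x\|_\infty^2\,dt\leq C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta$ is Lipschitz. Let $t\in(0,T)$ be a point where it is differentiable, and let $\theta(x_0,t)=\Theta(t)$. Then $\Theta'(t)=\theta_t(x_0,t)$, because $\Theta-\theta(x_0,\cdot)$ has a minimum at $t$. Moreover $\theta_x=0$ and $\theta_{xx}\leq0$ at $(x_0,t)$; by \eqref{bc} this holds also when $x_0$ is an endpoint. Thus \eqref{temp} gives $e_\theta\Theta'\leq F$ at that point. Since $e_\theta\geq\theta^3/C$ and $F\leq C(u_x^2+p^2+\theta^\beta)$, we obtain from \eqref{split}
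\[
\Theta^3\Theta'\leq C\big(M^8+M^\beta+\|w\|_\infty^2\big)\qquad\text{for almost every }t .
\]
Multiply by $\Theta^r$ and integrate up to a time at which $\Theta$ is largest. By Lemmas \ref{L2} and \ref{L5},
\begin{align*}
M^{r+4}&\leq C+C(M^8+M^\beta)\int_0^T\Theta^r\,dt+CM^r\int_0^T\|w\|_\infty^2\,dt\\
&\leq C\big(M^8+M^\beta+M^{r+(7+\varepsilon)/2}\big).
\end{align*}
By \eqref{exponents} and $\varepsilon<1$, each exponent on the right is less than $r+4$. Hence $M\leq C$, and \eqref{first} follows from Lemmas \ref{L4}, \ref{L5} and \eqref{split}.

We now have $F\geq-v\theta^2p_\theta^2/(4\mu)\geq-C\theta$, while $e_\theta\geq C_v$. The same argument at a minimum point shows that $\underline\theta(t)=\min_x\theta(x,t)$ satisfies $\underline\theta'\geq-C\underline\theta$ almost everywhere. So $\theta\geq1/C$.
\end{proof}

From here on $(v,\theta)$ stays in a fixed compact subset of $(0,\infty)^2$, and growth rates play no further part. Put $W=(u,\theta,z)$ and $V=(v,u,\theta,z)$.

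\begin{lemma}\label{L7}
We have $|V|_{1/2}\leq C$.
\end{lemma}

\begin{proof}
Both $f=\theta$ and $f=z$ solve an equation
\[
cf_t=h_x+S,\qquad h=b(v,f)f_x,\qquad h|_{x=0,1}=0,
\]
with $(b,c,S)=(\kappa/v,e_\theta,F)$ and $(d/v^2,1,-\phi z^m)$ respectively. In both cases $1/C\leq b,c\leq C$ and $|b_v|\leq C$, and \eqref{first} gives $\|S\|\leq C(1+\|u_x\|_\infty)$.

Apply \eqref{rule} with $\Psi=b^2\xi^2/2$, where $b$ is evaluated along the solution, so that $\zeta=bh$. Since $b_tf_x-b_xf_t=b_v(u_xf_x-v_xf_t)$, we find
\begin{align*}
\frac12\frac d{dt}\|h\|^2+\int_0^1bcf_t^2\,dx
&=\int_0^1bSf_t\,dx+\int_0^1b_vh\,(u_xf_x-v_xf_t)\,dx\\
&\leq C\big(\|S\|+\|h\|_\infty\big)\|f_t\|+C\|u_x\|_\infty\|h\|^2,
\end{align*}
where we used $\|v_x\|\leq C$. Moreover $\|h\|_\infty^2\leq2\|h\|\,\|h_x\|\leq C\|h\|(\|f_t\|+\|S\|)$. By Young's inequality,
\[
\frac d{dt}\|h\|^2+\frac1C\|f_t\|^2\leq C\big(1+\|u_x\|_\infty^2\big)\big(1+\|h\|^2\big).
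\]
Gronwall's inequality and \eqref{first} give $\sup_t\|f_x\|^2+\int_0^T\|f_t\|^2dt\leq C$.

Thus $V$ is bounded in $H^1(0,1)$, hence in $C^{1/2}([0,1])$, uniformly in $t$. Let $\varphi$ be a component of $V(\cdot,t)-V(\cdot,s)$. Then $\|\varphi\|^2\leq C|t-s|$. For $v,\theta,z$ this follows from the $L^2(Q_T)$ bounds on their time derivatives. For $u$ it follows from \eqref{equ}, which gives $\|\varphi\|^2=-\int_s^t\int_0^1(\sigma+g)\varphi_x\,dx\,d\tau$. We conclude that $\|\varphi\|_\infty^2\leq C\|\varphi\|\,\|\varphi\|_{H^1}\leq C|t-s|^{1/2}$.
\end{proof}

For the last step we expand \eqref{equ}, \eqref{temp}, \eqref{eqz} and \eqref{bc} as
\begin{equation}\label{nondiv}
W_t=\mathcal A(V)W_{xx}+\mathcal B(x,V,V_x),\qquad W_x=\psi(V)\quad\text{at }x=0,1,
\end{equation}
where
\[
\mathcal A=\operatorname{diag}\Big(\frac\mu v,\frac\kappa{ve_\theta},\frac d{v^2}\Big),\qquad
\psi=\Big(\frac{v(p-p_e)}\mu,0,0\Big),
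\]
and $\mathcal B$ is a polynomial of degree two in $V_x$. On $\{v,\theta>0\}$ the function $\psi$ is smooth, and $\mathcal A$ and the coefficients of $\mathcal B$ are locally $C^\alpha$ in $(x,V)$.

\begin{lemma}\label{L8}
We have $|W|_{2+\alpha}+|v|_{1+\alpha}\leq C$.
\end{lemma}

\begin{proof}
Let $0<\gamma\leq\alpha$ be such that $V$, $\mathcal A(V)$ and the coefficients of $\mathcal B$ are bounded by $C$ in the norm $|\cdot|_\gamma$. By Lemma \ref{L7} we may take $\gamma=\alpha/2$. Put $N=1+|W|_{2+\gamma}$, which is finite. By \eqref{interp},
\[
|W_x|_0\leq CN^{(1-\gamma)/2},\qquad |W|_{1+\gamma}\leq CN^{1/2}.
\]
With $\omega=R\theta/(\mu v)$, equation \eqref{eta} is the linear ordinary differential equation
\[
\eta_t+\omega\eta=p_\theta\theta_x-\omega u-g' .
\]
The factors $\exp(\pm\int_0^t\omega\,ds)$ are bounded in $|\cdot|_\gamma$, so solving it gives
\[
|v_x|_0\leq C(1+|\theta_x|_0),\qquad |v_x|_\gamma\leq C(1+|\theta_x|_\gamma).
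\]
Together with $v_t=u_x$, this shows that $|V_x|_0\leq CN^{(1-\gamma)/2}$ and $|V|_{1+\gamma}\leq CN^{1/2}$. Applying \eqref{schauder} to each component of \eqref{nondiv}, we obtain
\[
N\leq C\big(1+|V_x|_0\big)\big(1+|V|_{1+\gamma}\big)\leq CN^{1-\gamma/2}.
\]
Hence $N\leq C$. In particular $V_x$ and $V_t$ are bounded, so the argument can be repeated with $\gamma=\alpha$.
\end{proof}

By Lemmas \ref{L1}, \ref{L6} and \ref{L8}, we can apply Lemma \ref{local} to the data $V(\cdot,T)$ with an existence time independent of $T$. For $T$ close to $T^*$ the new solution lives beyond $T^*$, and by uniqueness it agrees with the old one on $[T,T^*)$. This contradicts the maximality of $T^*$. Therefore $T^*=\infty$, and Theorem \ref{thm} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

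The local theory is standard. We include it so that the proof rests only on \eqref{schauder} and \eqref{interp}.

\begin{lemma}\label{local}
Under the hypotheses of Theorem \ref{thm}, a solution in the stated class exists on $Q_\tau$ for some $\tau>0$. The time $\tau$ depends on the initial data only through upper bounds for their norms and for $1/v_0$ and $1/\theta_0$. On any $Q_T$ there is at most one solution in this class.
\end{lemma}

\begin{proof}
\textit{Existence.} Read $z^m$ as $(z_+)^m$ for the moment, and let $W_0$, $V_0$ be the initial values of $W$, $V$. For $N\geq\|W_0\|_{C^{2+\alpha}}$ and $\tau\leq1$, let $\mathcal K$ be the set of $\bar W=(\bar u,\bar\theta,\bar z)$ on $Q_\tau$ with $\bar W(\cdot,0)=W_0$ and $|\bar W|_{2+\alpha}\leq N$. It is nonempty, convex, and compact for the uniform convergence of $\bar W,\bar W_x,\bar W_{xx},\bar W_t$.

Given $\bar W\in\mathcal K$, put $\bar v=v_0+\int_0^t\bar u_x\,ds$ and $\bar V=(\bar v,\bar W)$. The definitions of the norms give
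\[
|\bar V-V_0|_{1+\alpha}\leq CN\tau^{\min\{\alpha,1-\alpha\}/2}.
\]
So for $\tau$ small in terms of $N$ we have $|\bar V-V_0|_{1+\alpha}\leq1$, $\bar v\geq v_0/2$ and $\bar\theta\geq\theta_0/2$. Solve the linear problem
\[
W_t=\mathcal A(\bar V)W_{xx}+\mathcal B(x,\bar V,\bar V_x),\qquad W_x|_{x=0,1}=\psi(\bar V),\qquad W(\cdot,0)=W_0,
\]
whose data are compatible. By \eqref{schauder}, $|W|_{2+\alpha}\leq C_1$, with $C_1$ independent of $N$ and $\tau$. Choose $N\geq C_1$ and then $\tau$. The map $\bar W\mapsto W$ sends $\mathcal K$ into itself. It is continuous, because $\mathcal K$ is compact and the linear problem has only one solution. Schauder's fixed point theorem gives a solution of \eqref{sys}--\eqref{ic} with $v,\theta>0$. Testing \eqref{eqz} with $\min\{z,0\}$ and with $(z-1)_+$ shows that $0\leq z\leq1$.

\textit{Uniqueness.} Let $\delta$ denote the difference of a quantity between two solutions; constants may now depend on both. We have $\delta v_t=\delta u_x$. For each $f\in\{u,\theta,z\}$, subtracting the equations gives
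\[
c\,\delta f_t=J_x+O\big(|\delta V|+|\delta u_x|\big),\qquad
J=b\,\delta f_x+O(|\delta V|),\qquad J|_{x=0,1}=0 .
\]
Here $(b,c)$ is $(\mu/v,1)$, $(\kappa/v,e_\theta)$ or $(d/v^2,1)$, evaluated on the first solution, and $c_t$ is bounded. Multiply by $\delta f$, integrate and add. By Young's inequality,
\[
E=\int_0^1\big((\delta v)^2+(\delta u)^2+e_\theta(\delta\theta)^2+(\delta z)^2\big)dx
\]
satisfies $E'+\|\delta W_x\|^2/C\leq CE$. As $E(0)=0$, the two solutions coincide.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
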